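\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof for Set Multi-Cover in Geometric Settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri, Clarkson and Har-Peled showed that a multi-cover of points by
halfspaces in $\RR^3$ of expected size $O(f)$ can be computed in
randomized polynomial time, where $f$ is the value of the natural LP
relaxation. We give a short, self-contained proof. The algorithm is
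ordinary randomized rounding, repeated on the residual instance, and
each round halves the LP value in expectation. The analysis needs only
Euler's formula, Carath\'eodory's theorem and Markov's inequality. The
same lemma yields their bounds for shapes of low union complexity and
for unit cubes. A separate short analysis of the same algorithm yields
their bound for set systems of bounded VC dimension.
\end{abstract}

\section{Introduction}

An instance of \emph{set multi-cover} consists of a finite set $P$ of
points, a finite family $\F$ of ranges, and an integer demand $d(p)$
for each $p\in P$. One seeks a smallest subfamily of $\F$ in which
every point $p$ lies in at least $d(p)$ ranges. No range may be used
twice. Unit demands give the set cover problem.

For geometric ranges, set cover is usually approximated by solving the
LP relaxation and taking an $\eps$-net with respect to the resulting
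weights \cite{BG,ERS}. Halfspaces in $\RR^3$ have nets of size
$O(1/\eps)$ \cite{MSW,Mat}, and so admit a constant factor
approximation. Clarkson and Varadarajan \cite{CV} obtained small nets
from bounds on union complexity, and Aronov, Ezra and Sharir \cite{AES}
improved their bounds by oversampling. Simpler constructions of optimal
nets followed \cite{HKSS,MDG,Mus}. They rely on the $\eps$-net theorem
for subproblems, or on packing lemmas, and they concern unit demands.

Chekuri, Clarkson and Har-Peled \cite{CCH} extended the set cover
bounds to arbitrary demands. For halfspaces, they group the points by a
shallow cutting, count its cells at every depth, and apply a Chernoff
bound at every scale of demand. The cutting lemma in turn rests on
$\eps$-nets, a second level of sampling and a decay lemma. Bansal and
Pruhs \cite{BP} gave another proof, which also allows costs on the
ranges. It uses quasi-uniform sampling \cite{Var,CGKS}, where the
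fractional solution is thinned over many phases. This requires a bound
on the number of shallow cells, a concentration bound in each phase,
and control of the coverage lost over all phases. For non-piercing
regions in the plane, Raman and Ray \cite{RR} obtained a
$(2+\eps)$-approximation with the help of local search.

\paragraph{Our results.}
We reprove the approximation bounds of \cite{CCH}. Write $f$ for the LP
value. In polynomial time we compute a multi-cover of expected size
\begin{itemize}
\item at most $1601f$ for halfspaces in $\RR^3$
  (Theorem~\ref{thm:main}, the main theorem), and $O(f)$ for
  axis-parallel unit cubes in $\RR^3$;
\item $O\bigl(f\,(1+\log(\U(f)/f))\bigr)$ for well-behaved shapes of
  union complexity $\U$;
\item $O(\delta^* f\log 2f)$ for set systems of dual VC dimension
  $\delta^*$.
\end{itemize}
The whole proof of the main theorem is in Sections~\ref{sec:alg}
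and~\ref{sec:half}. It uses no cuttings, triangulations, $\eps$-nets,
packing lemmas or bounds on shallow levels, and it treats all demands
at once.

The saving comes from repairing a random sample \emph{fractionally}.
An integral repair has to decide which ranges serve which unsatisfied
points, and this is what cuttings and local nets are used for. A
fractional repair is almost immediate. Keep the halfspaces that contain
a vertex at which the sample is unexpectedly thin, double their LP
weights, and discard the rest. This solves the residual LP at less than
half the expected cost, so we can simply start again.

Several ingredients are borrowed. The LP and the sampling step are
those of \cite{CCH}. Bounding a sum over vertices by comparison with a
sparser sample is the method of Clarkson and Shor \cite{CS}, and our
estimate is a form of the exponential decay of Chazelle and Friedman
\cite{CF}. Sampling followed by repair, in a framework much like our
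Definition~\ref{def:wit}, is the approach of \cite{CV}, and the
oversampling is from \cite{AES}. Working with the conflict lists of
vertices is familiar from shallow cuttings \cite{CT}. The outer loop is
not new either: a recent preprint on piercing rectangles \cite{Rect}
alternates LP solving with sampling, and derives the drop in LP value
from a bound in terms of the packing number. Our contribution is the
fractional repair of Lemma~\ref{lem:key}, which we have not seen
elsewhere.

\section{Preliminaries}

\subsection{Problem statement and notation}

Let $\I=(P,\F,d)$ be an instance with $m=|\F|$ ranges, and let $\F_p$
be the set of ranges containing $p$. We assume $0\le d(p)\le|\F_p|$, so
that a solution exists. For $R\subseteq\F$, the \emph{residual
instance} $\I\setminus R$ has ranges $\F\setminus R$ and demands
$\max\{0,\,d(p)-|\F_p\cap R|\}$. It also has a solution, and any
solution together with $R$ solves $\I$.

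\subsection{LP relaxation}

For $x\in\RR^{\F}$ and $A\subseteq\F$, put $x(A)=\sum_{r\in A}x_r$.
Call $x\in[0,1]^{\F}$ \emph{feasible} if $x(\F_p)\ge d(p)$ for all $p$,
and let $f(\I)$ be the minimum of $x(\F)$ over feasible $x$. This is a
lower bound on the size of any multi-cover. We use two facts.
\begin{itemize}
\item Since $x_r\le1$, a feasible $x$ restricts to a feasible solution
  of $\I\setminus R$. Thus $f(\I\setminus R)\le f(\I)$.
\item If all demands are zero then $f(\I)=0$, and otherwise
  $f(\I)\ge1$.
\end{itemize}
For the input instance we write $f=f(\I)$ and assume $f\ge1$. If
$cx_r\le1$ for all $r$, a \emph{$cx$-sample} is a random subset of $\F$
that includes each $r$ independently with probability $cx_r$.

\subsection{Rounding by repeated sampling}
\label{sec:alg}

The algorithm is specified by \emph{rates} $c_1,c_2,\ldots\ge1$. Let
$\I_0=\I$ and $T=\lceil\log_2m\rceil$.
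\begin{quote}
In round $t=1,\dots,T$, compute an optimal LP solution $x$ of
$\I_{t-1}$. Pick each remaining range $r$ independently with
probability $\min\{1,c_tx_r\}$, and let $\I_t$ be the residual
instance. At the end, output the picked ranges if they meet all
demands, and output $\F$ otherwise.
\end{quote}
This takes polynomial time and always returns a multi-cover. Let
$f_t=f(\I_t)$.

\begin{lemma}\label{lem:sum}
If $\E[f_t]\le2^{-t}f$ for $t=1,\dots,T$, then the output has expected
size at most $f+f\sum_{t\ge1}2^{1-t}c_t$.
\end{lemma}

\begin{proof}
Round $t$ picks at most $c_t\E[f_{t-1}]\le2^{1-t}c_tf$ ranges in
expectation. Some demand is left at the end with probability
$\Prb[f_T\ge1]\le2^{-T}f\le f/m$, so that case adds at most $f$.
\end{proof}

In round $t$, the ranges with $x_r>1/c_t$ are picked with certainty.
Remove them first, and restrict $x$ to the others. What is left of the
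round is to take a $c_tx$-sample in a residual instance, where
\begin{equation}\label{eq:round}
x\text{ is feasible},\qquad x_r\le1/c_t\text{ for all }r,\qquad
\textstyle\sum_r x_r\le f_{t-1}\le f.
\end{equation}
We always analyze a round in this form.

\section{Multi-cover with bounded VC dimension}

This section is not used later. Its argument is the classical double
sampling proof \cite{VC,HW}, applied directly to the demands. Let
$\delta^*\ge1$ bound the VC dimension of the dual set system
$(\F,\{\F_p:p\in P\})$. The Sauer--Shelah lemma \cite{Sau} states that
any $W\subseteq\F$ has at most $\sum_{j\le\delta^*}\binom{|W|}{j}$
distinct \emph{traces} $W\cap\F_p$.

\begin{theorem}[{\cite[Theorem 3.1]{CCH}}]
A multi-cover of size $O(\delta^*f\log2f)$ can be computed in
randomized polynomial time.
\end{theorem}

\begin{proof}
Use the rate $c=256\,\delta^*\ln2f$ in every round. We show that a
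round meets all remaining demands with probability at least $1/2$. Then
$\E[f_t]\le\E[f_{t-1}]/2$, and Lemma~\ref{lem:sum} bounds the expected
size. Rerunning until the size is at most twice this bound takes at
most two runs on average.

Let $x$ be as in \eqref{eq:round}, let $R$ and $R'$ be independent
$cx$-samples, and let $W=R\cup R'$. Call a trace $A=W\cap\F_p$
\emph{lopsided} if $|A|\ge c/2$ and $|A\cap R|\le|A|/4$. Suppose $R$
fails, and fix $p$ with $|R\cap\F_p|<d(p)$. The variable $|R'\cap\F_p|$
has mean $\mu\ge c\,d(p)\ge8$ and variance at most $\mu$. By
Chebyshev's inequality it is at least $c\,d(p)/2$ with probability at
least $1/2$, and in that case $W\cap\F_p$ is lopsided. So
$\Prb[R\text{ fails}]\le2\,\Prb[\text{some trace is lopsided}]$.

Given $W$, its members lie in $R$ independently, each with probability
$1/(2-cx_r)\ge1/2$. By Hoeffding's inequality, a trace $A$ with
$|A|\ge c/2$ is lopsided with probability at most
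$e^{-|A|/8}\le e^{-c/16}$. The expected number of traces is at most
$\sum_{j\le\delta^*}(2cf)^j/j!\le(2ecf/\delta^*)^{\delta^*}$. Hence
\[
\Prb[R\text{ fails}]\le2\,(2ecf/\delta^*)^{\delta^*}e^{-c/16}
\le2\bigl(256e\,(2f)^{-14}\bigr)^{\delta^*}<1/2.\qedhere
\]
\end{proof}

\section{Multi-cover for halfspaces in 3d}
\label{sec:half}

\subsection{Sampling and the residual LP}

We first name the one geometric property that we need. For halfspaces,
a witness will be a vertex $v$, the set $D_v$ will be the halfspaces
that define it, and $K_v$ will be the halfspaces that contain it.

\begin{defn}\label{def:wit}
Let $a,b\ge1$. An \emph{$(a,b)$-witness system} for $(P,\F)$ is a
finite set $V$ in which each $v\in V$ has two disjoint sets
$D_v,K_v\subseteq\F$, with $|D_v|\le b$. For $G\subseteq\F$, let
\[
V(G)=\{v\in V: D_v\subseteq G\text{ and }K_v\cap G=\emptyset\}.
\]
We require that whenever $p\in P$ lies in no range of $G$, there are at
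most $a$ witnesses $v\in V(G)$ whose sets $K_v$ together contain
$\F_p$.
\end{defn}

Residual instances inherit a witness system. Drop every $v$ for which
$D_v$ contains a removed range, and delete the removed ranges from each
$K_v$. This does not change $V(G)$ for any set $G$ of remaining ranges.

\begin{lemma}\label{lem:key}
Let $\I$ have an $(a,b)$-witness system, let $c\ge20a$, and let $x$ be
feasible with $x_r\le1/c$ for all $r$. If $R$ is a $cx$-sample and $S$
is an $x$-sample, then
\[
\E\bigl[f(\I\setminus R)\bigr]\le2\,c^b e^{-c/(8a)}\;\E\bigl[|V(S)|\bigr].
\]
\end{lemma}

\begin{proof}
Put $w_v=x(K_v)$. Call a witness $v$ \emph{bad} if
\[
D_v\subseteq R\qquad\text{and}\qquad|K_v\cap R|+1\le2a\,w_v.
\]
Let $B$ be the union of the sets $K_v$ over all bad $v$. For
$r\in\F\setminus R$, set $y_r=2x_r\le1$ if $r\in B$, and $y_r=0$
otherwise.

\medskip\noindent
\emph{The vector $y$ is feasible for $\I\setminus R$.}
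Consider a point $p$ with $j=|\F_p\cap R|<d(p)$. It lies in no range of
$G=R\setminus\F_p$, so $\F_p$ is covered by the sets $K_v$ of at most
$a$ witnesses $v\in V(G)$. Each of them has $D_v\subseteq R$ and
$K_v\cap R\subseteq\F_p\cap R$. If such a $v$ is not bad, then
$2a\,w_v<j+1\le d(p)$. The ones that are not bad therefore account for
weight at most $d(p)/2$, which leaves $x(\F_p\cap B)\ge d(p)/2$. Since
$2x_r\le1$ for each of the $j$ ranges of $\F_p\cap R$,
\[
y(\F_p\setminus R)\ge2x(\F_p\cap B)-j\ge d(p)-j,
\]
as required. It follows that
\begin{equation}\label{eq:cost}
\E\bigl[f(\I\setminus R)\bigr]\le2\,\E[x(B)]
\le2\sum_{v\in V}w_v\,\Prb[v\text{ is bad}].
\end{equation}

\noindent
\emph{The vector $y$ is cheap.}
Only witnesses with $w_v\ge1/(2a)$ can be bad. Fix one, and put
$\pi_v=\prod_{r\in D_v}x_r$ and $Z=|K_v\cap R|$. Then
\[
\E[e^{-Z}]=\prod_{r\in K_v}\bigl(1-(1-1/e)\,cx_r\bigr)\le e^{-cw_v/2},
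\]
so Markov's inequality gives $\Prb[Z\le2aw_v]\le e^{(2a-c/2)w_v}$. The
event $D_v\subseteq R$ is independent of $Z$ and has probability at
most $c^b\pi_v$. Using $w_v\le e^{w_v}$ and $2a+3\le c/4$, we get
\[
w_v\,\Prb[v\text{ is bad}]
\le c^b\pi_v\,e^{(2a+1-c/2)w_v}
\le c^be^{-cw_v/4}\,\pi_ve^{-2w_v}
\le c^be^{-c/(8a)}\,\pi_ve^{-2w_v}.
\]
Finally, $e^{-2u}\le1-u$ for $0\le u\le1/2$, and hence
\[
\pi_ve^{-2w_v}\le\pi_v\prod_{r\in K_v}(1-x_r)=\Prb[v\in V(S)].
\]
Substituting these bounds into \eqref{eq:cost} proves the lemma.
\end{proof}

\subsection{Vertices as witnesses}

\begin{lemma}\label{lem:geom}
Any finite set $P$ of points and finite family $\F$ of halfspaces in
$\RR^3$ have a $(4,3)$-witness system with $|V(G)|\le2|G|+4$ for all
$G\subseteq\F$.
\end{lemma}

\begin{proof}
Enclose $P$ in a closed tetrahedron $\Delta$. Without changing which
points of $P$ lie in which halfspace, shift the bounding planes off $P$
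and take the halfspaces to be open. Then perturb these planes so that,
together with the four facet planes of $\Delta$, any three meet in
exactly one point and no four meet.

Let $V$ be the set of points of $\Delta$ at which three of the planes
meet. Let $D_v$ consist of the halfspaces of $\F$ with $v$ on their
boundary, and $K_v$ of those that contain $v$. Then $V(G)$ is exactly
the vertex set of the convex polytope
$Q=\Delta\setminus\bigcup_{h\in G}h$. This polytope is empty or has at
most $|G|+4$ facets, so Euler's formula gives it at most $2|G|+4$
vertices.

If $p\in P$ lies in no halfspace of $G$, then $p\in Q$. By
Carath\'eodory's theorem, $p$ is a convex combination of at most four
vertices of $Q$. A halfspace that contains $p$ must contain one of
these vertices, because its complement is convex.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.5]{CCH}}]\label{thm:main}
For any multi-cover instance given by points and halfspaces in $\RR^3$,
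with arbitrary demands, a randomized polynomial-time algorithm finds a
multi-cover of expected size at most $1601f$.
\end{theorem}

\begin{proof}
Use the rate $c=800$ in every round. Condition on $\I_{t-1}$. If
$f_{t-1}=0$ then $f_t=0$. Otherwise $f_{t-1}\ge1$, and for $x$ as in
\eqref{eq:round} an $x$-sample $S$ satisfies
$\E[|V(S)|]\le2f_{t-1}+4\le6f_{t-1}$ by Lemma~\ref{lem:geom}.
Lemma~\ref{lem:key}, with $a=4$ and $b=3$, now gives
\[
\E[f_t\mid\I_{t-1}]\le12\cdot800^3\,e^{-25}f_{t-1}\le f_{t-1}/2.
\]
So $\E[f_t]\le2^{-t}f$, and Lemma~\ref{lem:sum} bounds the expected
size by $f+1600f$.
\end{proof}

\begin{remark}
The witnesses appear only in the analysis. The algorithm needs nothing
but the incidences between points and halfspaces. We have not tried to
optimize the constant.
\end{remark}

\section{Generalizations and applications}

\subsection{Well-behaved shapes}

Let $\F$ consist of shapes of constant descriptive complexity in a
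space of fixed dimension. Let $\U(\ell)\ge\ell$ bound the complexity of
the union of any $\ell$ or fewer of them. As in \cite{CV,CCH}, the
shapes are assumed to be \emph{well behaved}, meaning that the exterior
of a union has a canonical decomposition of proportional size.

Precisely, there is a collection of cells and a constant $b$. Each cell
$v$ has a defining set $D_v$ of at most $b$ shapes, and a conflict set
$K_v$ that is disjoint from $D_v$ and includes every shape meeting $v$.
For each $G\subseteq\F$, the cells with $D_v\subseteq G$ and
$K_v\cap G=\emptyset$ cover the exterior of the union of $G$, and there
are $O(1+\U(|G|))$ of them. Vertical decomposition in the plane is the
standard example. These are the usual Clarkson--Shor conditions, on
which the cutting lemma of \cite{CCH} also relies.

\begin{theorem}[{\cite[Theorem 5.2]{CCH}}]\label{thm:union}
For well-behaved shapes, a randomized polynomial-time algorithm finds a
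multi-cover of expected size $O\bigl(f\,(1+\log(\U(f)/f))\bigr)$.
\end{theorem}

\begin{proof}
The cells form a $(1,b)$-witness system, since $p\in v$ implies
$\F_p\subseteq K_v$. Let $n=\max\{f,4b\}$, and let $N$ be the maximum
of $|V(G)|$ over $|G|\le n$. Then $N=O(\U(f))$; when $f<4b$ this holds
because $N=O(1)$.

Let $x$ be as in \eqref{eq:round}, let $S$ be an $x$-sample, and let
$S'$ be an $(x/4)$-sample. For every $v$ we have
$\Prb[v\in V(S)]\le4^b\,\Prb[v\in V(S')]$. Conditioned on $v\in V(S')$,
the mean of $|S'|$ is at most $b+f/4\le n/2$, so $|S'|\le n$ with
probability at least $1/2$. Therefore
\[
\E[|V(S)|]\le2\cdot4^b\sum_v\Prb\bigl[v\in V(S')\text{ and }|S'|\le n\bigr]
\le2\cdot4^bN.
\]
Take $c_t=C\,(t+\ln(\U(f)/f))$ for a sufficiently large constant
$C\ge20$. By Lemma~\ref{lem:key},
\[
\E[f_t]\le4^{b+1}N\,c_t^{\,b}\,e^{-c_t/8}
=O\bigl(\U(f)\,e^{-c_t/16}\bigr),
\]
where the hidden constant does not depend on $C$. This is at most
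$2^{-t}f$ once $C$ is large enough, and Lemma~\ref{lem:sum} completes
the proof.
\end{proof}

\paragraph{Applications.}
The consequences drawn in \cite{CCH} follow as they do there, by
inserting known bounds on $\U$. For instance, the approximation ratio
is $O(1)$ for disks and pseudo-disks, and $O(\log\log\log f)$ for fat
triangles.

\subsection{Unit cubes in 3d}

We combine a grid, as in \cite{CV,CCH}, with a standard transformation
of orthants into halfspaces \cite{PT}.

\begin{theorem}[{\cite[Theorem 5.4]{CCH}}]
For axis-parallel unit cubes in $\RR^3$, a randomized polynomial-time
algorithm finds a multi-cover of expected size $O(f)$.
\end{theorem}

\begin{proof}
Place a unit grid whose planes contain no point of $P$ and no face of a
cube. For each grid cell $\sigma$ that meets $P$, form the instance of
the points in $\sigma$ and the cubes meeting $\sigma$. A cube meets
eight cells, so the LP values of these instances add up to at most
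$8f$. It suffices to solve each one separately.

Each cube meeting $\sigma$ contains exactly one corner of $\sigma$, and
this splits the cubes into eight classes. Fix a class. After reflecting
the axes, a cube in the class with top corner $q$ contains $p\in\sigma$
if and only if $p_j\le q_j$ for $j=1,2,3$. Replace all coordinates by
their integer ranks. The condition then becomes
$\sum_j4^{p_j}/4^{q_j}\le3$, which describes a halfspace in the
coordinates $(4^{p_1},4^{p_2},4^{p_3})$. So Lemma~\ref{lem:geom}
applies to each class. The disjoint union of the eight witness systems
is a $(32,3)$-witness system with $|V(G)|\le2|G|+32$. The proof of
Theorem~\ref{thm:main} now applies with a larger constant rate.
\end{proof}

\section{Conclusions}

To round the multi-cover LP, it is enough to show that a sample makes
the residual LP cheaper, and a solution of the residual LP can be read
off from the vertices of the sample. The price is that we solve
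$O(\log m)$ linear programs instead of one.

The argument does not recover the theorem of Bansal and Pruhs \cite{BP}
for ranges with costs, because it bounds the total LP weight of the
retained ranges and not the chance that a given range is retained.
Whether that theorem has an equally short proof is a natural question.

\end{document}
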